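\documentclass[onecolumn,eqsecnum,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Frame-invariant Bulk Viscosity at a Finite Cutoff Surface in Einstein-Maxwell Gravity: Existence, Radial Flow and a Sharp Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bulk viscosity obtained at a finite cutoff surface in arXiv:1311.3891 can be removed by a change of hydrodynamic frame. We show that the same Einstein-Maxwell-Chern-Simons theory does have a frame-invariant bulk viscosity. For homogeneous axisymmetric black branes, with any charge and Chern-Simons coupling, isotropic compression of the cutoff surface is dissipative if and only if a magnetic field is present. For every static asymptotically AdS magnetic brane, charged or neutral, we prove that $\zeta/\eta$ decreases strictly with the cutoff radius, from an explicit horizon value to zero. Its range is exactly $0<\zeta/\eta<4/3$ for neutral branes, while charged branes realize every positive value. We also give closed formulas at weak and at strong field. At weak field the anomaly raises $\zeta$ from order $B^4$ to order $B^2$.
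\end{abstract}

\maketitle

\section{Introduction}

At long wavelengths the AdS/CFT correspondence~\cite{AdSCFT} turns the dynamics of black branes into fluid dynamics~\cite{BHMR}. The fluid may also be placed on a surface $r=r_c$ inside the bulk, and the dependence of its transport coefficients on $r_c$ is then read as a renormalization group flow~\cite{BKLS}. Such a fluid is not conformal, so no symmetry of its equation of state forbids a bulk viscosity $\zeta$. Nevertheless, $\zeta$ vanishes at every cutoff for the Schwarzschild-AdS brane~\cite{Brattan,PT} and for the RN-AdS brane~\cite{Bai}. Nonzero values are known for branes with a transverse sphere~\cite{EM,EHR}, whose radius acts as an extra scalar field.

Hu, Tian and Wu~\cite{HTW} looked for a bulk viscosity at finite cutoff in five-dimensional Einstein-Maxwell gravity with a Chern-Simons term. They found a term of the required form by relaxing the Landau frame condition, and asked whether other conditions give one too. Later work on the neutral brane showed that this term is the change of the equilibrium pressure caused by a shift of the energy density, and found $\zeta=0$ under more general boundary conditions as well~\cite{Sonic}. To our knowledge, no nonzero frame-invariant bulk viscosity has been found in this theory.

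In this paper we keep the action and the Dirichlet condition, and change the state of the fluid. We consider the charged magnetic branes of D'Hoker and Kraus~\cite{DK}. Their transport coefficients on the conformal boundary have been computed in~\cite{GP,Ammon}, where the viscosity associated with isotropic expansion is again zero. At a finite cutoff we obtain three results.
\begin{enumerate}
\item[(i)] For any charge and Chern-Simons coupling, the bulk viscosity $\zeta(\omega)$ at real frequency $\omega\neq0$ is positive if $B\ne0$ and zero if $B=0$. The same holds for the hydrodynamic coefficient $\zeta=\zeta(0)$ whenever the equilibrium is nondegenerate, in the sense of Sec.~III.
\item[(ii)] Every static asymptotically AdS magnetic brane is nondegenerate at every cutoff, and $\zeta/\eta$ decreases strictly with $r_c$. The set of its values is $(0,4/3)$ for neutral branes and $(0,\infty)$ for charged branes.
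\item[(iii)] There are closed formulas for $\zeta/\eta$ near the horizon, at weak field and at strong field.
\end{enumerate}
Results (i) and (ii) involve no expansion in $B$, although the backgrounds are not known in closed form.

Two of our tools come from earlier work. The use of the Hamiltonian constraint as an equation of state is taken from~\cite{CMST,PT}. The computation of a bulk viscosity from a conserved radial flux is due to Gubser, Pufu and Rocha~\cite{GPR}. It leads to a finite-cutoff version of the horizon formula of Eling and Oz~\cite{EO}, which was extended to magnetized plasmas on the conformal boundary in~\cite{Demircik}.

Section~II reviews why the RN-AdS fluid has no bulk viscosity. Sections~III, IV and V derive (i), (ii) and (iii), respectively. Section~VI contains the conclusion and discussion.

\section{Review: The cutoff fluid and its frame-invariant bulk viscosity}

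We set $16\pi G=1$ and $\Lambda=-6$, and write the action as
\begin{equation}\label{action}
I=\int d^5x\sqrt{-g}\Big(R+12-F^2-\frac{4\kappa}{3}\epsilon^{LABCD}A_LF_{AB}F_{CD}\Big).
\end{equation}
This is the action of~\cite{HTW} after a rescaling of the gauge field, with $\kappa=2g\kappa_{cs}$. Let the cutoff surface have induced metric $\gamma_{\mu\nu}$, outward unit normal $\hat n$, and extrinsic curvature $K_{\mu\nu}=\frac12\mathcal L_{\hat n}\gamma_{\mu\nu}$. The stress tensor and the covariant current are
\begin{equation}
T_{\mu\nu}=2(K\gamma_{\mu\nu}-K_{\mu\nu}-3\gamma_{\mu\nu}),\qquad J_\mu=-4\hat n^AF_{A\mu}.
\end{equation}
We decompose them along the unit timelike eigenvector $u^\mu$ of $T_{\mu\nu}$,
\begin{equation}
T_{\mu\nu}=\varepsilon u_\mu u_\nu+p(\gamma_{\mu\nu}+u_\mu u_\nu)+\pi_{\mu\nu},\qquad J_\mu=nu_\mu+\mathcal J_\mu ,
\end{equation}
where $\pi_{\mu\nu}$ is transverse and traceless and $\mathcal J_\mu$ is transverse. These quantities are determined by $T_{\mu\nu}$ and $J_\mu$, so they do not depend on a hydrodynamic frame. The bulk viscosity is defined by the response to a slow isotropic expansion at the rate $\theta=\nabla_\mu u^\mu$,
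\begin{equation}\label{def}
p-p_{\rm eq}=-\zeta\theta+O(\partial^2).
\end{equation}
Here $p_{\rm eq}$ is the mean pressure of the equilibrium state with the same energy density, charge density and magnetic field. For a magnetized fluid in the notation of~\cite{Demircik}, this means $\zeta=(4\zeta_\perp+4\zeta_\times+\zeta_\parallel)/9$. The three separate coefficients contain the shear viscosity and are nonzero even in a conformal fluid.

Put $h=1-\varepsilon/6$, and let $k_t$ be the eigenvalue of $K^\mu{}_\nu$ along $u^\mu$. The transverse part of $K_{\mu\nu}$ is $h(\gamma_{\mu\nu}+u_\mu u_\nu)-\frac12\pi_{\mu\nu}$, and $p=2k_t+4h-6$. The Hamiltonian constraint is
\begin{equation}
K^2-K_{\mu\nu}K^{\mu\nu}=R[\gamma]+12+\tfrac18J_\mu J^\mu-F_{\mu\nu}F^{\mu\nu}.
\end{equation}
Its left side equals $6h(k_t+h)-\frac14\pi_{\mu\nu}\pi^{\mu\nu}$. Eliminating $k_t$ gives the exact relation
\begin{equation}\label{gauss}
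p=2h-6+\frac{1}{3h}\Big(12-\frac{n^2}{8}-F_{\mu\nu}F^{\mu\nu}+\frac14\pi_{\mu\nu}\pi^{\mu\nu}+\frac18\mathcal J_\mu\mathcal J^\mu+R[\gamma]\Big).
\end{equation}

The RN-AdS brane has
\begin{equation}\label{RN}
f=1-\frac{2M}{r^4}+\frac{Q^2}{r^6},\qquad h^2=f(r_c),\qquad n^2=\frac{48Q^2}{r_c^6}.
\end{equation}
In a derivative expansion around it, $\pi_{\mu\nu}$, $\mathcal J_\mu$ and $F_{\mu\nu}$ are of first order and $R[\gamma]$ is of second order. Thus (\ref{gauss}) gives $p=p_{\rm eq}(\varepsilon,n)+O(\partial^2)$, and $\zeta=0$ for every choice of gauge and integration constants. For example, the solution of~\cite{HTW} has $\delta\varepsilon=-2\theta$ and
\begin{equation}
\delta p=-\frac{2(r_c^6+2Mr_c^2-2Q^2)}{3r_c^6f(r_c)}\,\theta=\Big(\frac{\partial p_{\rm eq}}{\partial\varepsilon}\Big)_n\delta\varepsilon ,
\end{equation}
as was observed for $Q=0$ in~\cite{Sonic}.

The argument fails if $\pi_{\mu\nu}$ or $\mathcal J_\mu$ is nonzero in equilibrium, because their squares then contain first-order terms. This is the possibility that we use.

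\section{Magnetic field and nonzero bulk viscosity}

\subsection{Reduction to two dimensions}

Fields invariant under translations of $x_1,x_2,x_3$ and rotations about the $x_3$ axis take the form
\begin{align}
ds^2&=ds_2^2+r^2\big[e^{-2\phi}(dx_1^2+dx_2^2)+e^{4\phi}(dx_3+\mathcal C)^2\big],\nonumber\\
F&=B\,dx_1\wedge dx_2+da\wedge(dx_3+\mathcal C)+E\,{\rm vol}_2 .\label{ansatz}
\end{align}
Here $B$ is a constant, while $r,\phi,a,E$ and the one-form $\mathcal C$ live on the two-dimensional base. Write $d\mathcal C=\Omega\,{\rm vol}_2$. Apart from the Chern-Simons term, the reduced Lagrangian is
\begin{equation}
r^3\Big[R_2+6(\partial\ln r)^2-6(\partial\phi)^2-\frac{2e^{-4\phi}}{r^2}(\partial a)^2+12-2b^2+2E^2+\frac12r^2e^{4\phi}\Omega^2\Big],
\end{equation}
where $b=|B|e^{2\phi}/r^2$ is the local magnetic field.

Define $q=r^3E$ and $j=-r^5e^{4\phi}\Omega$. Gauss's law and the equation of $\mathcal C$ are $dq=k\,da$ and $dj=4q\,da$, with $k=8\kappa B$. (The sign of $k$ depends on the orientation and will not matter.) On the cutoff surface we impose $\phi=a=0$, which in equilibrium can be arranged by rescaling the $x_i$ and shifting $a$. The momentum density on the surface is proportional to $j$. We take the fluid to be at rest, so $j=0$ there. Hence
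\begin{equation}
q=\sqrt3Q+ka,\qquad j=4\sqrt3\,Qa+2ka^2,
\end{equation}
with $Q$ constant. The remaining equations follow from
\begin{equation}\label{I2}
I_2=\int d^2x\sqrt{-g_2}\;r^3\big[R_2+6(\partial\ln r)^2-G_{IJ}\,\partial\Phi^I\!\cdot\partial\Phi^J-U\big],
\end{equation}
where $\Phi^I=(\phi,a)$ and
\begin{equation}
G_{IJ}={\rm diag}\Big(6,\frac{2e^{-4\phi}}{r^2}\Big),\qquad U=-12+2b^2+\frac{2q^2}{r^6}+\frac{j^2e^{-4\phi}}{2r^8}.
\end{equation}

We use the radial coordinate $y=\ln r$, denote $\partial_y$ by a dot, and put
\begin{equation}
ds_2^2=-N^2dt^2+\frac{dy^2}{f},\qquad W=\frac{r^3N}{\sqrt f}.
\end{equation}
Up to products of two time derivatives, which do not enter linear response, the equations are
\begin{gather}
\frac{\dot W}{W}=4+\frac13G_{IJ}\dot\Phi^I\dot\Phi^J,\qquad \partial_y(Wf)=-\frac13WU,\qquad \partial_tf=-\frac23fG_{IJ}\dot\Phi^I\partial_t\Phi^J,\label{ein}\\
\frac1W\partial_y\big(WfG_{IJ}\dot\Phi^J\big)-\frac{G_{IJ}\partial_t^2\Phi^J}{N^2}=\frac12U_I+\frac f2\,\partial_IG_{JK}\dot\Phi^J\dot\Phi^K .\label{scal}
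\end{gather}
Subscripts on $U$ denote derivatives with respect to $\Phi$. The equation obtained by varying $r$ follows from these by diffeomorphism invariance.

By an \emph{equilibrium} we mean a stationary solution on $r_+\le r\le r_c$, analytic at $r_+$, with $f(r_+)=0$, $\dot f(r_+)>0$ and $f>0$ for $r>r_+$. We normalize $N(r_c)=1$, and write $X^I=\dot\Phi^I$ and $X_I=G_{IJ}X^J$. A subscript $+$ denotes a horizon value. At the horizon the equations give
\begin{equation}\label{hor}
\dot f_+=-\frac13U_+,\qquad X_{I+}=-\frac{3U_{I+}}{2U_+}.
\end{equation}
Conversely, any $\Phi_+$ with $U_+<0$ determines a unique local solution, which is analytic also in the parameters. Indeed, the equations for $f/(y-y_+)$, $X$ and $\Phi$ form a Briot-Bouquet system whose linear part has only the eigenvalues $-1$ and $0$.

We measure $\zeta$ in units of $\eta=s/4\pi=r_+^3/r_c^3$, where $s$ is the entropy density. This is the shear viscosity in the $x_1x_2$ plane.

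\subsection{Response to isotropic compression}

Let the cutoff surface move along $r=r_c(1+\xi e^{-i\omega t})$, with $\Phi=0$ on it. Its metric is then $-d\tau^2+r(\tau)^2dx_i^2$, and the electric field along it vanishes. The fluid expands isotropically, with $\theta=-3i\omega\xi e^{-i\omega t}$. For the perturbation $\delta\Phi=\psi(y)e^{-i\omega t}$, the Dirichlet condition reads
\begin{equation}\label{bc}
\psi(r_c)=-\xi X(r_c).
\end{equation}

The last equation in (\ref{ein}) gives
\begin{equation}\label{df}
\delta f=-\tfrac23fX_I\psi^I .
\end{equation}
The first equation then determines $\delta W$, and the second holds by virtue of the background equation (\ref{scal}). To linearize (\ref{scal}), write its first term as $(f\partial_y-U/3)(G_{IJ}\dot\Phi^J)$. Using (\ref{df}) and the background equation once more, we find
\begin{equation}\label{master}
\frac1W\partial_y\big[Wf(G\dot\psi+S\psi)\big]=fS^T\dot\psi+\mathcal M\psi-\frac{\omega^2}{N^2}G\psi ,
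\end{equation}
where $S_{IK}=\partial_KG_{IJ}X^J$ and
\begin{equation}\label{M}
\mathcal M_{IK}=\frac12U_{IK}+\frac f2\partial_I\partial_KG_{JL}X^JX^L+\frac13(U_IX_K+X_IU_K)+\frac29UX_IX_K .
\end{equation}
All these matrices are real, and $G$ and $\mathcal M$ are symmetric. For real $\omega$ the flux
\begin{equation}
\mathcal F=Wf\,{\rm Im}\big[\psi^\dagger(G\dot\psi+S\psi)\big]
\end{equation}
is therefore independent of $y$.

Let $dr_*=r^3dy/(Wf)$ define the tortoise coordinate. The Frobenius method gives a $2\times2$ matrix $\Psi_\omega$ of ingoing solutions, with $e^{i\omega r_*}\Psi_\omega\to\mathbf 1$ at the horizon. It is analytic in $\omega$ near the real axis. For $\psi=\Psi_\omega c$, evaluation at the horizon gives
\begin{equation}\label{flux}
\mathcal F=-\omega r_+^3\,c^\dagger G_+c .
\end{equation}
In particular, $\Psi_\omega(r_c)$ is invertible for real $\omega\ne0$, since $\psi(r_c)=0$ implies $\mathcal F=0$.

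We now compute the pressure from (\ref{gauss}). Through first order in $\xi$, on the moving surface,
\begin{equation}
h=\sqrt f,\qquad \frac14\pi_{\mu\nu}\pi^{\mu\nu}+\frac18\mathcal J_\mu\mathcal J^\mu=fG_{IJ}\dot\Phi^I\dot\Phi^J,\qquad R[\gamma]=-6\omega^2\xi e^{-i\omega t}.
\end{equation}
By (\ref{bc}) and (\ref{df}), the variations of $f$, $G_{IJ}$, $n$ and $b$ on the surface are real, frequency-independent multiples of $\xi$. Thus
\begin{equation}
\delta p\equiv\mathcal G(\omega)\xi=\tfrac23\sqrt f\,X_I\dot\psi^I\big|_{r_c}+(c_0+c_2\omega^2)\xi
\end{equation}
with real constants $c_0$ and $c_2$. Moreover, $\psi^\dagger S\psi$ is real at $r_c$ by (\ref{bc}), and $Wf=r_c^3\sqrt f$ there. It follows that $|\xi|^2\,{\rm Im}\,\mathcal G=-2\mathcal F/(3r_c^3)$. The part of $\delta p$ in phase with $-\theta$ defines $\zeta(\omega)={\rm Im}\,\mathcal G(\omega)/3\omega$. With (\ref{flux}) we obtain
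\begin{equation}\label{zeta}
\frac{\zeta(\omega)}{\eta}=\frac43|v^\phi|^2+\frac{4e^{-4\phi_+}}{9r_+^2}|v^a|^2,\qquad v=\Psi_\omega(r_c)^{-1}X(r_c).
\end{equation}

At $\omega=0$, the solution $\Psi_0c$ is the change of the stationary solution under $\Phi_+\to\Phi_++c$ at fixed $r_+$, $Q$ and $B$. We call the equilibrium \emph{nondegenerate} if $\Psi_0(r_c)$ is invertible, so that the boundary values of $\Phi$ locally determine its horizon values. In that case $\mathcal G$ is analytic at $\omega=0$. Since $\delta\varepsilon$, $\delta n$ and $\delta b$ do not depend on $\omega$, we have $\delta p_{\rm eq}=\mathcal G(0)\xi$. Together with $\mathcal G(-\omega)=\overline{\mathcal G(\omega)}$, this gives $p-p_{\rm eq}=-\zeta(0)\theta+O(\omega^2)$. Hence (\ref{zeta}) at $\omega=0$ is the bulk viscosity (\ref{def}).

\subsection{When the bulk viscosity is nonzero}

By (\ref{zeta}), the viscosity vanishes exactly when $X(r_c)=0$. The stationary equation for $a$ is
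\begin{equation}\label{aeq}
\partial_y\Big(\frac{Wfe^{-4\phi}}{r^2}\,\dot a\Big)=\frac{Wq}{r^6}\Big(k+\frac{je^{-4\phi}}{r^2}\Big),\qquad a(r_c)=0 .
\end{equation}

Suppose first that $kQ\neq0$. The equations are invariant under $(k,a)\to(-k,-a)$ and under $(k,Q)\to(-k,-Q)$, so we may take $k,Q>0$. The right side of (\ref{aeq}) is then positive wherever $a\ge0$. Assume that $\dot a(r_c)=0$, and integrate inwards. The expression in parentheses on the left becomes negative, so $a$ becomes positive. As long as $a\geq0$, that expression keeps decreasing and $a$ keeps growing. The expression therefore cannot vanish at the horizon, which contradicts $f(r_+)=0$. Thus $X^a(r_c)\ne0$.

Suppose next that $kQ=0$. The right side of (\ref{aeq}) is now $a$ times a nonnegative function. Multiplying by $a$ and integrating from $y_+$ to $y_c$ gives $a\equiv0$. The equation for $\phi$ then integrates to
\begin{equation}\label{Xint}
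WfX^\phi=\frac23\int_{y_+}^yWb^2\,dy .
\end{equation}
Thus $X^\phi(r_c)>0$ if $B\ne0$, while $X\equiv0$ if $B=0$.

This proves our first result. \emph{For every equilibrium, every $\kappa$ and $Q$, and every real $\omega\ne0$,}
\begin{equation}\label{result1}
\zeta(\omega)>0\quad\text{if }B\neq0,\qquad\qquad \zeta(\omega)=0\quad\text{if }B=0 .
\end{equation}
\emph{For a nondegenerate equilibrium the same holds at $\omega=0$.}

\section{Radial flow and a sharp bound}

In this section $B\ne0$ and $\kappa Q=0$. This covers charged branes in Einstein-Maxwell gravity and neutral branes with any Chern-Simons coupling. We have just seen that $a=j=0$, so the branes are static. We write $X$ for $X^\phi$ and put $P=6-b^2-E^2$. The background equations become
\begin{gather}
\partial_y(Wf)=\tfrac23WP,\qquad\partial_y(WfX)=\tfrac23Wb^2,\qquad \dot W=(4+2X^2)W,\label{bg1}\\
\partial_yb^2=4(X-1)b^2,\qquad\partial_yE^2=-6E^2 .\label{bg2}
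\end{gather}
They imply
\begin{equation}\label{bg3}
\dot f+(4+2X^2)f=\tfrac23P,\qquad f\dot X=\tfrac23(b^2-PX).
\end{equation}
By (\ref{hor}), $P_+>0$ and $X_+=b_+^2/P_+$. Hence $E^2<6$ and $X>0$ everywhere.

We call the brane \emph{asymptotically AdS} if it extends to all $r>r_+$ with $f>0$, and $\phi$ has a finite limit. No nonextremal brane is lost by using $r$ as a coordinate. Indeed, with primes denoting derivatives in proper radial distance, the Einstein equations give $(r'/N)'=-2r\phi'^2/N$, so $r'/N$ is positive everywhere if it is positive at infinity. We fix such a brane and vary $r_c$. Restoring $\phi(r_c)=0$ only requires a rescaling of the $x_i$, which changes none of $f$, $b$, $E$ and $X$.

The two components of (\ref{master}) decouple. The regular zero-frequency solution for $\psi^a$ has no zero, because $\mathcal M_{aa}\ge0$. For the other component, (\ref{M}) and (\ref{zeta}) give
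\begin{equation}\label{zs}
\frac\zeta\eta=\frac43\Big(\frac{X(r_c)}{\psi(r_c)}\Big)^2,
\end{equation}
where
\begin{equation}\label{psi}
\partial_y(Wf\dot\psi)=WV\psi,\qquad\psi(r_+)=1,\qquad V=\frac83\big[b^2(1+2X)-PX^2\big].
\end{equation}
We will show that $X$ decreases and that $V>0$, so that $\psi$ increases.

\subsection{The anisotropy decreases}

Define
\begin{equation}
D=\frac{3Wf^2\dot X}{2b^2}=Wf(1+X)-WfX\,\frac{6-E^2}{b^2},\qquad X_*=1+\frac{3E^2}{2(6-E^2)} .
\end{equation}
The function $X_*$ is nonincreasing and at least $1$. From (\ref{bg1}) and (\ref{bg2}),
\begin{equation}\label{D}
\dot D=\frac{4WfX(6-E^2)}{b^2}\,(X-X_*),\qquad D(y_+)=0 .
\end{equation}
Suppose that $D(y_1)\ge0$ for some $y_1>y_+$. Then $D$ attains its maximum over $[y_+,y_1]$ at some $y_2>y_+$. At this point $D\ge0$ and $\dot D\ge0$, so $X\ge X_*$. The pair $(D,X-X_*)$ obeys $\dot D=\lambda_1(X-X_*)$ and $\partial_y(X-X_*)\ge\lambda_2D$ with positive functions $\lambda_1,\lambda_2$. Both members therefore stay nonnegative for $y\ge y_2$. This gives $\dot\phi\ge1$ for all large $y$, which is impossible. Hence $\dot X<0$ for all $y>y_+$. Since $\phi$ converges, $X\to0$ at infinity.

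\subsection{The potential is positive}

Let $\varrho$ be the proper distance from the horizon, with a prime denoting $d/d\varrho$. Put
\begin{equation}
H=\frac{r'}{r}=\sqrt f,\qquad H_t=\frac{N'}N,\qquad H_\perp=H-\phi',\qquad H_\parallel=H+2\phi',\qquad\mu=Nr^3 .
\end{equation}
Then $\mu'/\mu=H_t+2H_\perp+H_\parallel$, $b'=-2H_\perp b$ and $(\mu E)'=H_t\mu E$. The Einstein equations read
\begin{align}
(\mu H_t)'&=\mu\big(4+\tfrac23b^2+\tfrac43E^2\big),\nonumber\\
(\mu H_\parallel)'&=\mu\big(4+\tfrac23b^2-\tfrac23E^2\big),\label{Hs}\\
(\mu H_\perp)'&=\mu\big(4-\tfrac43b^2-\tfrac23E^2\big),\nonumber
\end{align}
with the constraint
\begin{equation}\label{con}
P=3H(H_t+H)-3\phi'^2 .
\end{equation}
Let $\alpha=H_t-H_\parallel$ and $\Sigma=H_t+H_\parallel$. From (\ref{Hs}), $(\mu\alpha)'=2\mu E^2$ and $(\mu\phi')'=\frac23\mu b^2$. Near the horizon $\alpha\simeq\Sigma\simeq1/\varrho$ and $\phi'\simeq b_+^2\varrho/3$, while $\mu\alpha$ has a positive limit. Thus $\alpha$, $\phi'$ and $H_\parallel$ are positive for $\varrho>0$. We need two estimates on $\phi'$.

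\emph{First estimate.} Since $b\to0$ at infinity, $b$ has a maximum, possibly at the horizon, and $H_\perp=0$ there. If $b^2>3$ at that point, the last equation in (\ref{Hs}) would make $H_\perp$ negative just beyond it, and $b$ would grow. Hence
\begin{equation}\label{b3}
b^2\le3
\end{equation}
everywhere. The first two equations in (\ref{Hs}) now give
\begin{equation}
\Big(\frac\Sigma b\Big)'=\frac1b\Big(8+\frac43b^2+\frac23E^2-\Sigma^2\Big)\ge-(\Sigma+2b)\Big(\frac\Sigma b-2\Big).
\end{equation}
As $\Sigma/b>2$ near the horizon, it follows that $\Sigma>2b$ everywhere. Therefore
\begin{equation}
\Big(\frac{\phi'}b\Big)'=\frac23b-\Sigma\,\frac{\phi'}b\le2b\Big(\frac13-\frac{\phi'}b\Big).
\end{equation}
Since $\phi'/b$ starts at zero, we conclude that
\begin{equation}\label{est1}
3\phi'<b .
\end{equation}

\emph{Second estimate.} Put $Z=\alpha(H_t+3H_\parallel)-2E^2$. Then $\mu^2Z$ has a positive limit at the horizon, and (\ref{Hs}) gives
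\begin{equation}
(\mu^2Z)'=\mu^2\Big[4E^2H_\parallel+\frac83\alpha\,(6+b^2-E^2)\Big]>0 .
\end{equation}
Hence $Z>0$, which says that $2E^2/\alpha<2\Sigma-\alpha$. The function $m=3\alpha\phi'/(2b^2)$ tends to $1/2$ at the horizon and obeys
\begin{equation}
m'=\alpha+m\Big(\frac{2E^2}{\alpha}-2\Sigma\Big)<\alpha(1-m).
\end{equation}
Consequently
\begin{equation}\label{est2}
m<1 .
\end{equation}

Now rewrite (\ref{con}) as $P=3H\alpha+9H^2-3H_\perp^2$, and insert this and $X=\phi'/H$ into (\ref{psi}). We find
\begin{equation}
\frac38fV=H^2(b^2-9\phi'^2)+2b^2H\phi'(1-m)+3\phi'^2H_\perp^2 .
\end{equation}
By (\ref{est1}) and (\ref{est2}), the right side is positive. Thus $V>0$, and $\psi$ increases strictly from its horizon value $1$.

The pressures across and along the field satisfy $p_\perp-p_\parallel=6\sqrt fX$, and $6-\varepsilon=6\sqrt f$. Combining the above with (\ref{zs}), we obtain our second result. \emph{Every asymptotically AdS brane with $B\ne0$ and $\kappa Q=0$ is nondegenerate at every cutoff. Its ratio $\zeta/\eta$ is strictly decreasing in $r_c$, tends to zero as $r_c\to\infty$, and satisfies}
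\begin{equation}\label{result2}
0<\frac\zeta\eta<\frac43\Big(\frac{p_\perp-p_\parallel}{6-\varepsilon}\Big)^2<\frac43\,\frac{b_+^4}{(6-b_+^2-E_+^2)^2}=\lim_{r_c\to r_+}\frac\zeta\eta .
\end{equation}
For neutral branes, (\ref{b3}) turns this into
\begin{equation}\label{bound}
0<\frac\zeta\eta<\frac43 .
\end{equation}

\subsection{The range of $\zeta/\eta$}

To show that (\ref{bound}) is sharp, we need to know that enough horizon data give asymptotically AdS branes. It suffices that $X<1$ and $D<0$ at one point $y_1>y_+$. Indeed, (\ref{D}) then keeps $D$ negative, so $0<X\le X(y_1)<1$ from there on. Thus $b^2$ and $E^2$ decay exponentially, and $P$, which exceeds $b^2/X$, increases to $6$. By the first equation in (\ref{bg3}), $f$ stays between two positive constants, so the solution is global. By the second, $X$ decays exponentially, so $\phi$ converges.

For a neutral brane with $0<b_+^2<3$ we have $X_+<1$, and by (\ref{D}) the criterion holds just outside the horizon. The horizon value $\frac43X_+^2$ of $\zeta/\eta$ approaches $4/3$ as $b_+^2\to3$.

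For charged branes with $\kappa=0$, fix any $X_+>0$. Take $b_+^2=X_+P_+$ and $E_+^2=6-(1+X_+)P_+$, and let $P_+\to0$. Since $E_+^2\to6$, there is an $L>0$, independent of small $P_+$, such that $X_*>X_++1$ on $[y_+,y_++L]$. By (\ref{D}), on this interval $D<0$ and $0<X<X_+$ for $y>y_+$. Then $P>0$, so $f>0$ by (\ref{bg3}), and the solution exists on the whole interval. There $W/W_+$ is bounded above and below uniformly in $P_+$, while $b^2=O(P_+)$ and $P=6(1-e^{-6(y-y_+)})+O(P_+)$. Hence
\begin{equation}
X(y_++L)=\frac{\int_{y_+}^{y_++L}Wb^2\,dy}{\int_{y_+}^{y_++L}WP\,dy}=O(P_+),
\end{equation}
and the criterion holds for small $P_+$. So $X_+$ can be arbitrarily large.

On each brane, $\zeta/\eta$ runs continuously from $\frac43X_+^2$ to zero. Therefore \emph{the set of values of $\zeta/\eta$ is exactly $(0,4/3)$ for neutral asymptotically AdS magnetic branes, and exactly $(0,\infty)$ for charged ones with $\kappa=0$.}

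\section{Closed formulas}

We now allow any $\kappa$ and $Q$ again, and evaluate (\ref{zeta}) at $\omega=0$ in three limits.

\emph{Near the horizon.} As $r_c\to r_+$ we have $\Psi_0(r_c)\to\mathbf 1$. Hence, for given $b$ and $E$ on the cutoff surface with $b^2+E^2<6$, the implicit function theorem gives a nondegenerate equilibrium. In the limit $\Phi_+\to0$, and (\ref{hor}) gives $X^\phi=b^2/P$ and $|X^a|=12r_+|\kappa bE|/P$. Therefore
\begin{equation}\label{near}
\lim_{r_c\to r_+}\frac\zeta\eta=\frac43\,\frac{b^2(b^2+48\kappa^2E^2)}{(6-b^2-E^2)^2}.
\end{equation}

\emph{Weak field.} We expand around the nonextremal RN-AdS brane (\ref{RN}) at fixed $r_+$, $Q$ and $r_c$. On this brane $W\propto r^4$. To first order in $B$, Eq.~(\ref{aeq}) becomes
\begin{equation}\label{aweak}
\partial_r(r^3f\,\partial_ra)-\frac{12Q^2}{r^5}a=\frac{\sqrt3\,kQ}{r^3}.
\end{equation}
The regular homogeneous solution is $w(r)=4M-3Q^2/r^2=\frac12r^5\partial_rf$, which is positive for $r\ge r_+$. Put
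\begin{equation}
\nu=\frac{w(r_+)}{w(r_c)}=\frac{4M-3Q^2/r_+^2}{4M-3Q^2/r_c^2}.
\end{equation}
At $B=0$ we have $\Psi_0(r_c)={\rm diag}(1,1/\nu)$. So a nondegenerate equilibrium exists for small $B$, and $\zeta$ is analytic and even in $B$. Multiplying (\ref{aweak}) by $w$, integrating from $r_+$ to $r_c$ and using $a(r_c)=0$, we get
\begin{equation}
X^a(r_c)=\frac{\sqrt3\,kQ\,(1+\nu)}{4r_c^2f(r_c)}\Big(\frac1{r_+^2}-\frac1{r_c^2}\Big)+O(B^3).
\end{equation}
Since $v^a=\nu X^a(r_c)+O(B^3)$ and $v^\phi=O(B^2)$, Eq.~(\ref{zeta}) gives
\begin{equation}\label{anom}
\frac\zeta\eta=\frac{16}{3}\,\kappa^2B^2Q^2\,\frac{\nu^2(1+\nu)^2(r_c^2-r_+^2)^2}{r_+^6\,r_c^8\,f(r_c)^2}+O(B^4).
\end{equation}
This term is caused by the anomaly, since $X^a(r_c)$ is proportional to the equilibrium chiral magnetic current~\cite{SS}. If $\kappa Q=0$ it is absent. In that case (\ref{Xint}) gives $r^4fX^\phi=\frac23B^2\ln(r/r_+)+O(B^4)$, and
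\begin{equation}\label{weak}
\frac\zeta\eta=\frac{16}{27}\,\frac{B^4\ln^2(r_c/r_+)}{r_c^8\,f(r_c)^2}+O(B^6).
\end{equation}
As a check, the limits $r_c\to r_+$ of (\ref{anom}) and (\ref{weak}) reproduce the two terms of (\ref{near}) at small $b$.

\emph{Strong field.} For $Q=0$ and $b_+^2\to3$ at fixed $r_c/r_+$, the solution tends to the BTZ$\times\mathbb R^2$ brane~\cite{DK}. It has $b^2=3$, $X=1$, $f=\frac13(1-r_+^6/r^6)$ and $V=16$. With $z=r^6/r_+^6$, Eq.~(\ref{psi}) becomes the Legendre equation $\partial_z[z(z-1)\partial_z\psi]=\frac43\psi$. Hence
\begin{equation}
\frac\zeta\eta=\frac43\Big[\mathsf P_\ell\Big(\frac{2r_c^6}{r_+^6}-1\Big)\Big]^{-2},\qquad\ell=\frac12\Big(\sqrt{\frac{19}3}-1\Big),
\end{equation}
where $\mathsf P_\ell$ is the Legendre function. This approaches the bound (\ref{bound}) as $r_c\to r_+$.

\section{Conclusion and discussion}

The question raised in~\cite{HTW} has a two-part answer. Around the RN-AdS brane, no choice of frame or integration constants produces a bulk viscosity. With a magnetic field, the same action and the ordinary Dirichlet condition do produce one. The reason is that the equilibrium anisotropy and current then depend on the radius. Compressing the cutoff surface at fixed shape and fixed gauge field therefore shears the horizon or drives a current along it, and both effects dissipate. On the static branes this viscosity flows monotonically and obeys the bounds (\ref{result2}) and (\ref{bound}).

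This running differs from the behavior of neutral asymptotically flat branes in a box, where $\zeta/\eta$ does not depend on the cutoff~\cite{EM}. It does not conflict with the radial independence found in~\cite{EO2}, which compares surfaces inside one solution with sources fixed at infinity. Here each cutoff carries its own Dirichlet condition.

Some questions remain open. For $\kappa Q\ne0$ we have proved positivity at all real nonzero frequencies, but nondegeneracy only at weak field and near the horizon, and we have not proved a monotonic flow. In addition, the definition of $\zeta$ needs only homogeneous perturbations, so we make no claim about stability or well-posedness of the Dirichlet problem at nonzero momentum. Finally, the leading term (\ref{anom}) depends on holding the gauge field fixed on the cutoff surface. It would be interesting to study its counterpart when that field is dynamical, as in~\cite{GP}.

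\begin{thebibliography}{99}
\bibitem{AdSCFT} J.~M.~Maldacena, arXiv:hep-th/9711200; S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, arXiv:hep-th/9802109; E.~Witten, arXiv:hep-th/9802150.
\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, ``Nonlinear fluid dynamics from gravity,'' arXiv:0712.2456.
\bibitem{BKLS} I.~Bredberg, C.~Keeler, V.~Lysov and A.~Strominger, ``Wilsonian approach to fluid/gravity duality,'' arXiv:1006.1902.
\bibitem{Brattan} D.~Brattan, J.~Camps, R.~Loganayagam and M.~Rangamani, ``CFT dual of the AdS Dirichlet problem: Fluid/gravity on cut-off surfaces,'' arXiv:1106.2577.
\bibitem{PT} N.~Pinzani-Fokeeva and M.~Taylor, ``Towards a general fluid/gravity correspondence,'' arXiv:1401.5975.
\bibitem{Bai} X.~Bai, Y.-P.~Hu, B.-H.~Lee and Y.-L.~Zhang, ``Holographic charged fluid with anomalous current at finite cutoff surface in Einstein-Maxwell gravity,'' arXiv:1207.5309.
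\bibitem{EM} R.~Emparan and M.~Mart\'inez, ``Black branes in a box: Hydrodynamics, stability, and criticality,'' arXiv:1205.5646.
\bibitem{EHR} R.~Emparan, V.~E.~Hubeny and M.~Rangamani, ``Effective hydrodynamics of black D3-branes,'' arXiv:1303.3563.
\bibitem{HTW} Y.-P.~Hu, Y.~Tian and X.-N.~Wu, ``Bulk viscosity of dual fluid at finite cutoff surface via gravity/fluid correspondence in Einstein-Maxwell gravity,'' arXiv:1311.3891.
\bibitem{Sonic} Y.-P.~Hu, Y.~Tian, X.-N.~Wu, H.-F.~Li and H.~Zhang, ``Sonic velocity in holographic fluids and its applications,'' arXiv:1408.2173.
\bibitem{DK} E.~D'Hoker and P.~Kraus, ``Magnetic brane solutions in AdS,'' arXiv:0908.3875; ``Charged magnetic brane solutions in AdS$_5$ and the fate of the third law of thermodynamics,'' arXiv:0911.4518.
\bibitem{GP} S.~Grozdanov and N.~Poovuttikul, ``Generalised global symmetries in holography: Magnetohydrodynamic waves in a strongly interacting plasma,'' arXiv:1707.04182.
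\bibitem{Ammon} M.~Ammon, S.~Grieninger, J.~Hernandez, M.~Kaminski, R.~Koirala, J.~Leiber and J.~Wu, ``Chiral hydrodynamics in strong external magnetic fields,'' arXiv:2012.09183.
\bibitem{CMST} G.~Comp\`ere, P.~McFadden, K.~Skenderis and M.~Taylor, ``The holographic fluid dual to vacuum Einstein gravity,'' arXiv:1103.3022.
\bibitem{GPR} S.~S.~Gubser, S.~S.~Pufu and F.~D.~Rocha, ``Bulk viscosity of strongly coupled plasmas with holographic duals,'' arXiv:0806.0407.
\bibitem{EO} C.~Eling and Y.~Oz, ``A novel formula for bulk viscosity from the null horizon focusing equation,'' arXiv:1103.1657.
\bibitem{Demircik} T.~Demircik, D.~Gallegos, U.~G\"ursoy, M.~J\"arvinen and R.~Lier, ``A novel method for holographic transport,'' arXiv:2311.00042; ``Holographic transport in anisotropic plasmas,'' arXiv:2402.12224.
\bibitem{SS} D.~T.~Son and P.~Sur\'owka, ``Hydrodynamics with triangle anomalies,'' arXiv:0906.5044.
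\bibitem{EO2} C.~Eling and Y.~Oz, ``Holographic screens and transport coefficients in the fluid/gravity correspondence,'' arXiv:1107.2134.
\end{thebibliography}

\end{document}
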